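\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title[One chain for two cycle class maps]{One Chain for Two Cycle Class Maps on Torsion Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

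\begin{abstract}
Alexandrou proved that Bloch's map on torsion cycles, in its version over
arbitrary fields, is the negative of the \'etale motivic cycle class map. We give
a short proof. If $\ell^r z$ is the boundary of a chain $c$ in Bloch's cycle
complex, then the values of both maps on $z$ can be read off from $c/\ell^r$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, a prime $\ell$ different from its characteristic, and a smooth
$k$-variety $X$. For $X$ projective and $k$ algebraically closed, Bloch
\cite{Bl79} attached to every $\ell$-power torsion class in $\CH^i(X)$ an \'etale
cohomology class of degree $2i-1$. Building on \cite{Sch}, Alexandrou and
Schreieder \cite{AS} removed both hypotheses, at the price of passing to a
quotient. Their map is
\begin{equation}\label{eq:lambda}
\lambda^i_X\colon \CH^i(X)[\ell^\infty]\longrightarrow
H^{2i-1}(X_{\et},\Q_\ell/\Z_\ell(i))/M^{2i-1}(X);
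\end{equation}
we recall its construction in Section \ref{sec:3}. To define the denominator,
choose a model of $X$ over a finitely generated subfield $k_0\subset k$, and write
$X_E$ for its base change to a finitely generated field $k_0\subset E\subset k$.
With $N^\ast$ the coniveau filtration,
\begin{equation}\label{eq:M}
M^{2i-1}(X):=\bigcup_E\im\Big(N^{i-1}H^{2i-1}_{\cont}(X_E,\Q_\ell(i))
\longrightarrow H^{2i-1}(X_{\et},\Q_\ell/\Z_\ell(i))\Big).
\end{equation}

A second invariant comes from motivic cohomology. Passing from the Zariski to the
\'etale topology gives a map
$\alpha^i_X\colon\CH^i(X)\otimes\Z_\ell\to H^{2i}_L(X,\Z_\ell(i))$ to Lichtenbaum
cohomology. Motivic and Lichtenbaum cohomology agree rationally, so the Bockstein
map
\[
\delta\colon H^{2i-1}(X_{\et},\Q_\ell/\Z_\ell(i))\longrightarrow H^{2i}_L(X,\Z_\ell(i)),
\]
whose image is the torsion subgroup, has kernel
\[
I^{2i-1}(X):=\im\big(H^{2i-1}_M(X,\Q_\ell(i))\longrightarrow
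H^{2i-1}(X_{\et},\Q_\ell/\Z_\ell(i))\big).
\]
Hence $\delta^{-1}\circ\alpha^i_X$ defines a homomorphism
\begin{equation}\label{eq:alpha}
\alpha^i_{X,\tors}\colon \CH^i(X)[\ell^\infty]\longrightarrow
H^{2i-1}(X_{\et},\Q_\ell/\Z_\ell(i))/I^{2i-1}(X).
\end{equation}

For complex projective varieties, the link between the two maps goes back to
Rosenschon and Srinivas \cite[Prop.~5.1]{RS}. The general statement is due to
Alexandrou \cite[Thm.~1.1]{Ale}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Alexandrou]\label{thm:main}
For every smooth variety $X$ over a field $k$, every prime $\ell$ invertible in
$k$ and every $1\le i\le\dim X$, we have
\[
I^{2i-1}(X)=M^{2i-1}(X)\qquad\text{and}\qquad\lambda^i_X=-\alpha^i_{X,\tors}.
\]
\end{theorem}

The proof in \cite{Ale}, the only earlier one we know of, builds a Borel--Moore
\'etale motivic theory for singular schemes from the six functors on $h$-motives.
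It compares this theory with pro-\'etale cohomology through the $\ell$-adic
realization, repeats the construction of $\lambda^i_X$ in it, and concludes with
comparison and injectivity results from \cite{AS,Sch}.

We need none of these steps. Write $\ell^rz=dc$, where $c$ is a cycle on
$X\times\Delta^1$. Modulo $\ell^r$, the chain $c$ is a cocycle with Bockstein $z$,
so it computes $\alpha^i_{X,\tors}[z]$. Away from the support of $z$, it is an
integral cocycle with residue $\ell^rz$, so it computes $-\lambda^i_X[z]$. The
case $z=0$ gives $I^{2i-1}(X)\subset M^{2i-1}(X)$. For the other inclusion, we
show that every class with finite coefficients and support in codimension $i-1$
comes from such a chain, and we use the finite generation of divisor class groups.
Beyond what is needed to define the two maps, the only other inputs are \'etale
purity and Bloch's computation $\Z(1)\simeq\mathbb G_m[-1]$.

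Several ideas are borrowed. Reading a Bockstein and a residue off the same cochain
is the method of \cite[Prop.~1]{CTSS} and \cite[Lemma~3.5]{AS}. There the cochain
is found by a chase in injective resolutions, whereas here it is the rational
equivalence itself. The reduction to divisors on a subset of codimension $i-1$
over a finitely generated field also underlies \cite[Lemma~3.5]{Ale}, where the
arithmetic enters through \cite[Prop.~6.6 and Lemma~7.5]{Sch}. Finally,
Proposition \ref{prop:chains} is a weight one case of the Beilinson--Lichtenbaum
comparison for singular schemes, for which see \cite{KZ} and \cite{CTS}. We prove
it directly.

\subsection{Notations}
Varieties are integral, separated and of finite type over a field. Throughout, $X$
is a smooth $k$-variety of dimension $n$, we fix $1\le i\le n$, and $m$ denotes a
power of $\ell$. Cohomology is \'etale unless indicated otherwise. We write
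$H_{\cont}$ for Jannsen's continuous cohomology \cite{Ja}, with
$\Q_\ell$-coefficients obtained by inverting $\ell$. For a class $\gamma$ with
coefficients in $\mu_m^{\otimes i}$, let $j_m\gamma$ be its image with
coefficients in $\Q_\ell/\Z_\ell(i)$. Thus, for an integral class $\xi$, the map
in \eqref{eq:M} sends $\xi/m$ to the pull-back of $j_m(\xi\bmod m)$. A class lies
in $N^s$ if it vanishes outside a closed subset of codimension $\ge s$. Bockstein
and residue maps are the usual connecting homomorphisms: one lifts a cocycle and
applies the differential.

\section{Bloch's Cycle Complex and Cohomology with Supports}

\subsection{The cycle complex}\label{sub:complex}
Let $Y$ be smooth and equi-dimensional over $k$. Recall from \cite{Bl86} that
$z^j(Y,q)$ is the free abelian group on the subvarieties of $Y\times\Delta^q$ of
codimension $j$ that meet all faces properly. For $q=1$ the two vertices define
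Cartier divisors, so the condition just says that the subvariety lies in neither
of them. The groups $z^j(-,2j-\bullet)$ form a complex $\Z_Y(j)$ of torsion free
\'etale sheaves on $Y$, with differential $d$.

The Zariski and \'etale hypercohomology groups of $\Z_Y(j)\otimes A$ are
$H^\ast_M(Y,A(j))$ and $H^\ast_L(Y,A(j))$. The former are the higher Chow groups,
that is, they are computed by the complex of global sections (see \cite{Le,Vo}).
The map $H_M\to H_L$ sends a global cocycle to its \'etale class. In weight one,
$\Z_Y(1)\simeq\mathbb G_m[-1]$ by \cite[\S6]{Bl86}, and
\begin{equation}\label{eq:weight-one}
H^1_M(Y,\Z(1))=H^1_L(Y,\Z(1))=\mathcal O(Y)^\ast,\qquad H^2_L(Y,\Z(1))=\Pic(Y).
\end{equation}

We put $C^q:=z^i(X,2i-q)$. For a closed subset $W\subset X$, let
$C^\bullet_W\subset C^\bullet$ be the subcomplex of cycles supported on
$W\times\Delta^\bullet$. Then
\begin{equation}\label{eq:chow}
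C^{2i}_W/dC^{2i-1}_W=\CH_{n-i}(W).
\end{equation}

The target of \eqref{eq:alpha} is defined by means of the isomorphisms
\[
\varphi_m\colon\Z_X(i)/m\xrightarrow{\ \sim\ }\mu_m^{\otimes i}
\qquad\text{in }D(X_{\et})
\]
of Geisser and Levine \cite[Thm.~1.5]{GL}. They are compatible with change of $m$,
restriction to open subsets and extension of the ground field. Choose an injective
resolution $J$ of $\mu_m^{\otimes i}$ and represent $\varphi_m$ by a chain map
$\Z_X(i)/m\to J$. If $c\in C^q_W$ and $dc\equiv0\pmod m$, then $\varphi_m(c)$ is a
cocycle in $\Gamma_W(X,J)$. We denote its class by
\[
\cl_m(c)\in H^q_W(X,\mu_m^{\otimes i}),
\]
and use the same notation on open subsets of $X$ and after forgetting supports. By
the construction of $\varphi_m$, for $q=2i$ this is the usual cycle class with
supports (cf.\ \cite[\S3.1]{Ka12}). We use no other property of $\varphi_m$.

Suppose that $c\in C^{2i-1}$ and that $dc$ is supported on a closed subset $Z$
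with complement $U$. Then $c|_U$ is a cocycle, and its residue is
\begin{equation}\label{eq:residue}
\partial\cl_m(c|_U)=\cl_m(dc)\in H^{2i}_Z(X,\mu_m^{\otimes i}).
\end{equation}
Indeed, $\partial$ is the connecting map of
$0\to\Gamma_Z(X,J)\to\Gamma(X,J)\to\Gamma(U,J)\to0$, and $\varphi_m(c)$ is a lift
of $\varphi_m(c|_U)$.

\subsection{Purity}
We use \'etale purity in the following two standard forms (see
\cite[VI, \S\S5 and 9]{Mi} and \cite[Cycle, \S2]{SGA}).
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $\iota\colon V\hookrightarrow U$ is a closed immersion of
smooth $k$-schemes of pure codimension $s$, then
$R\iota^!\mu_m^{\otimes i}\simeq\mu_m^{\otimes(i-s)}[-2s]$.
\item\label{P2} If $Z$ is a closed subset of codimension $\ge i$ in a smooth
variety $U$, then $H^{2i-1}_Z(U,\mu_m^{\otimes i})=0$, and
$H^{2i}_Z(U,\mu_m^{\otimes i})$ is the free $\Z/m$-module on the classes of the
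components of $Z$ of codimension $i$.
\end{enumerate}

On a connected scheme, every endomorphism of $\mu_m^{\otimes j}$ in the derived
category is multiplication by an element of $\Z/m$. By \ref{P2}, such a scalar can
be detected on the class of a single subvariety. In particular, $\varphi_m$ is the
only isomorphism that respects cycle classes with supports, so it does not matter
whether one constructs it as in \cite{GL} or, like \cite{Ale}, by rigidity. The
same observation proves the next lemma, which also follows from the compatibility
with Gysin maps noted in \cite[proof of Lemme~3.9]{Ka12}.

\begin{lemma}\label{lem:gysin}
Let $U\subset X$ be open and let $\iota\colon V\hookrightarrow U$ be a smooth
closed subscheme of pure codimension $i-1$. There is an isomorphism
\[
H^1_L(V,\Z/m(1))\xrightarrow{\ \sim\ }H^{2i-1}_V(U,\mu_m^{\otimes i}),
\]
compatible with shrinking $U$, which sends the class of a cocycle
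$c\in z^1(V,1)$ to $\cl_m(c)$.
\end{lemma}

\begin{proof}
Regarding cycles on $V$ as cycles on $U$ gives a chain map
$\iota_\ast\Z_V(1)[2-2i]\to\Z_U(i)$. Its composite with $\varphi_m$ lands in the
sections of $J|_U$ supported on $V$, so we obtain
\[
g\colon\Z_V(1)/m\longrightarrow R\iota^!\mu_m^{\otimes i}[2i-2].
\]
It suffices to show that $g$ is an isomorphism, and we may assume that $V$ is
connected. The source of $g$ is isomorphic to $\mu_m$ by the Kummer sequence, and
so is the target by \ref{P1}. After any choice of these isomorphisms, $g$ is
multiplication by some $u\in\Z/m$.

As $\dim V=n-i+1\ge1$, there is a prime divisor $D\subset V$. On $H^2_D(V,-)$, the
map $g$ sends the class of the cocycle $D\in z^1(V,0)$ to $\cl_m(D)$. By \ref{P2},
this class generates $H^{2i}_D(U,\mu_m^{\otimes i})\simeq\Z/m$. Hence $u$ is a
unit.
\end{proof}

\begin{proposition}\label{prop:chains}
Let $W\subset X$ be closed of pure codimension $i-1$. Every class
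$\gamma\in H^{2i-1}_W(X,\mu_m^{\otimes i})$ equals $\cl_m(c)$ for some
$c\in C^{2i-1}_W$ with $dc\equiv0\pmod m$.
\end{proposition}

\begin{proof}
We may assume that $k$ is perfect. Indeed, in characteristic $p>0$, base change to
the perfect closure is a universal homeomorphism. It preserves \'etale cohomology
with supports. It also induces a bijection on subvarieties, with multiplicities
that are powers of $p$, and so it preserves $C_W^\bullet/m$.

Choose a nowhere dense closed subset $Z\subset W$ such that $V:=W\setminus Z$, with
its reduced structure, is smooth. Put $U:=X\setminus Z$. By Lemma \ref{lem:gysin},
$\gamma|_U$ corresponds to a class in $H^1_L(V,\Z/m(1))$. By
\eqref{eq:weight-one}, there is an exact sequence
\[
H^1_M(V,\Z(1))\longrightarrow H^1_L(V,\Z/m(1))\longrightarrow\Pic(V).
\]
A line bundle is trivial on a dense open subset. After enlarging $Z$, we therefore
have $\gamma|_U=\cl_m(c_0)$ in $H^{2i-1}_V(U,\mu_m^{\otimes i})$ for a cocycle
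$c_0\in z^1(V,1)$.

Let $c$ be the closure of $c_0$ in $X\times\Delta^1$. None of its components lies
over a vertex of $\Delta^1$, so $c\in C^{2i-1}_W$. As $c|_U=c_0$ is a cocycle, $dc$
is supported on $Z$. Now \eqref{eq:residue} gives
$\cl_m(dc)=\partial(\gamma|_U)=0$ in $H^{2i}_Z(X,\mu_m^{\otimes i})$, and so
$dc\equiv0\pmod m$ by \ref{P2}. The class
$\gamma-\cl_m(c)\in H^{2i-1}_W(X,\mu_m^{\otimes i})$ is thus defined, and it
vanishes in $H^{2i-1}_V(U,\mu_m^{\otimes i})$. It therefore comes from
$H^{2i-1}_Z(X,\mu_m^{\otimes i})$, which is zero by \ref{P2}.
\end{proof}

\subsection{Passage to continuous cohomology}
For $U\subset X$ open and $T\subset U$ closed, there is a natural exact sequence
\cite[\S\S1 and 3]{Ja}
\begin{equation}\label{eq:milnor}
0\to{\varprojlim_m}^1H^{q-1}_T(U,\mu_m^{\otimes i})\to
H^q_{T,\cont}(U,\Z_\ell(i))\to\varprojlim_mH^q_T(U,\mu_m^{\otimes i})\to0.
\end{equation}
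If $Z\subset X$ is closed of codimension $\ge i$, then \eqref{eq:milnor} and
\ref{P2} identify $H^{2i}_{Z,\cont}(X,\Z_\ell(i))$ with $C^{2i}_Z\otimes\Z_\ell$.

\begin{lemma}\label{lem:cont}
Let $c\in C^{2i-1}$ and let $U\subset X$ be the complement of the support of $dc$.
There is a class $\xi\in N^{i-1}H^{2i-1}_{\cont}(U,\Z_\ell(i))$ such that
$\partial\xi=dc$ and $\xi\bmod m=\cl_m(c|_U)$ for all $m$.
\end{lemma}

\begin{proof}
The cycle $c$ has dimension $n-i+1$, so the closure $W$ of the projection of its
support to $X$ has codimension $\ge i-1$. The classes
$\cl_m(c|_U)\in H^{2i-1}_{W\cap U}(U,\mu_m^{\otimes i})$ are compatible as $m$
varies. Lift them by \eqref{eq:milnor} to a continuous class with support in
$W\cap U$, and let $\xi$ be the result of forgetting the support. By
\eqref{eq:residue}, $\partial\xi\equiv dc$ modulo every $m$, so $\partial\xi=dc$.
\end{proof}

\section{Computing both maps from one chain}\label{sec:3}

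We first recall the definition of $\lambda^i_X$ from \cite[\S\S3.1 and 4.1]{AS}.
Suppose that $k$ is finitely generated, and let $z\in C^{2i}$ be a cycle with
$m[z]=0$ in $\CH^i(X)$. Choose a closed subset $Z$ of codimension $\ge i$
containing the support of $z$, and a class
\begin{equation}\label{eq:xi}
\xi\in N^{i-1}H^{2i-1}_{\cont}(X\setminus Z,\Z_\ell(i))
\qquad\text{with}\qquad\partial\xi=mz.
\end{equation}
The reduction of $\xi$ modulo $m$ has no residue. It therefore extends to a class
$\gamma\in H^{2i-1}(X,\mu_m^{\otimes i})$, which is unique by \ref{P2}. Then,
independently of the choices,
\begin{equation}\label{eq:def-lambda}
\lambda^i_X[z]=-j_m\gamma\mod M^{2i-1}(X).
\end{equation}
(In \cite{AS} the class \eqref{eq:xi} is written as the push-forward of an element
of $\bigoplus_{x\in X^{(i-1)}}H^1(x,\Z_\ell(1))$. By the Gysin sequence, in the
limit over $Z$ these push-forwards are exactly the classes in $N^{i-1}$.) Over an
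arbitrary field, $\lambda^i_X$ is the direct limit of the maps $\lambda^i_{X_E}$.

For $c\in C^{2i-1}$ with $dc\equiv0\pmod m$, we set
\[
\langle c/m\rangle:=j_m\cl_m(c)\in H^{2i-1}(X,\Q_\ell/\Z_\ell(i)).
\]
This is the class of the cocycle $c\otimes\frac1m$ of
$\Z_X(i)\otimes\Q_\ell/\Z_\ell$. The group $H^{2i-1}_M(X,\Q_\ell(i))$ is spanned
over $\Q_\ell$ by the cocycles in $C^{2i-1}$, and $\Q_\ell=\Z[1/\ell]+\Z_\ell$.
Hence
\begin{equation}\label{eq:I}
I^{2i-1}(X)=\{\langle c/m\rangle\mid c\in C^{2i-1},\ dc=0,\ m\text{ a power of }\ell\}.
\end{equation}

\begin{proposition}\label{prop:formula}
We have $I^{2i-1}(X)\subset M^{2i-1}(X)$. Moreover, if $c\in C^{2i-1}$ and
$z\in C^{2i}$ satisfy $dc=mz$, then
\begin{align*}
\alpha^i_{X,\tors}[z]&=\phantom{-}\langle c/m\rangle\mod I^{2i-1}(X),\\
\lambda^i_X[z]&=-\langle c/m\rangle\mod M^{2i-1}(X).
\end{align*}
\end{proposition}

\begin{proof}
The map $\delta$ is the connecting homomorphism of
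\[
0\longrightarrow\Z_X(i)\otimes\Z_\ell\longrightarrow\Z_X(i)\otimes\Q_\ell
\longrightarrow\Z_X(i)\otimes\Q_\ell/\Z_\ell\longrightarrow0.
\]
In the middle complex $d(c\otimes\frac1m)=z\otimes1$. Thus
$\delta\langle c/m\rangle=\alpha^i_X[z]$, which is the first formula.

The cycles $c$ and $z$ and the relation $dc=mz$ descend to some $X_E$. For the
second formula we may therefore assume that $k$ is finitely generated. The class
$\xi$ of Lemma \ref{lem:cont} satisfies \eqref{eq:xi}, and its reduction
$\cl_m(c|_U)$ extends to the class $\gamma=\cl_m(c)$ on $X$. So the second formula
is \eqref{eq:def-lambda}.

Finally, if $dc=0$, then $U=X$ in this argument, and $\langle c/m\rangle$ is the
image of $\xi/m\in N^{i-1}H^{2i-1}_{\cont}(X,\Q_\ell(i))$. By \eqref{eq:I}, this
proves the inclusion.
\end{proof}

The opposite inclusion uses the following classical form of the
Mordell--Weil--N\'eron theorem, a proof of which is given in \cite{Ka06}:
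\emph{the divisor class group of a normal domain of finite type over $\Z$ is
finitely generated.}

\begin{lemma}\label{lem:fg}
If $k$ is finitely generated and $W\subset X$ is closed of pure codimension $i-1$,
then $\CH_{n-i}(W)$ is a finitely generated group.
\end{lemma}

\begin{proof}
A nowhere dense closed subset of $W$ contains only finitely many prime divisors of
$W$, so we may replace $W$ by a dense open subset. Treating the components
separately, we may assume that $W=\Spec A$ is integral. As $k$ is finitely
generated, $A$ is a localization of a domain $A_0$ of finite type over $\Z$. After
inverting one element in both rings, $A_0$ is normal. Then $\CH_{n-i}(W)=\Cl(A)$ is
a quotient of the finitely generated group $\Cl(A_0)$.
\end{proof}

\begin{proposition}\label{prop:M-in-I}
We have $M^{2i-1}(X)\subset I^{2i-1}(X)$.
\end{proposition}

\begin{proof}
Pull-back maps $I^{2i-1}(X_E)$ into $I^{2i-1}(X)$, so by \eqref{eq:M} we may assume
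that $k$ is finitely generated. An element $\theta\in M^{2i-1}(X)$ is then the
image of a class $\xi\in H^{2i-1}_{W,\cont}(X,\Q_\ell(i))$, where $W$ is closed of
codimension $\ge i-1$. Enlarging $W$, we may take it to be of pure codimension
$i-1$. By Lemma \ref{lem:fg}, some integer $e\ge1$ kills the torsion subgroup of
$\CH_{n-i}(W)$.

Write $\xi/e=\xi'/m$ with $\xi'\in H^{2i-1}_{W,\cont}(X,\Z_\ell(i))$. By
Proposition \ref{prop:chains}, we have $\xi'\bmod m=\cl_m(c)$ for some
$c\in C^{2i-1}_W$ with $dc=mz$ and $z\in C^{2i}_W$. By \eqref{eq:chow}, the class
of $z$ in $\CH_{n-i}(W)$ is torsion, so $ez=db$ for some $b\in C^{2i-1}_W$. Then
$d(ec-mb)=0$, and \eqref{eq:I} gives
\[
\theta=e\langle c/m\rangle=\langle(ec-mb)/m\rangle\in I^{2i-1}(X).\qedhere
\]
\end{proof}

\begin{remark}
Some arithmetic input is unavoidable here. For $i=1$ and $k$ finitely generated,
the Kummer sequence identifies $M^1(X)/I^1(X)$ with the maximal divisible subgroup
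of $\Pic(X)[\ell^\infty]$.
\end{remark}

\begin{corollary}[=Theorem \ref{thm:main}]
We have $I^{2i-1}(X)=M^{2i-1}(X)$ and $\lambda^i_X=-\alpha^i_{X,\tors}$.
\end{corollary}

\begin{proof}
The two subgroups are equal by Propositions \ref{prop:formula} and
\ref{prop:M-in-I}. If $[z]\in\CH^i(X)$ is killed by $m$, then $mz=dc$ for some
$c\in C^{2i-1}$, by \eqref{eq:chow} with $W=X$. By Proposition \ref{prop:formula},
both $\lambda^i_X[z]$ and $-\alpha^i_{X,\tors}[z]$ are represented by
$-\langle c/m\rangle$.
\end{proof}

\end{document}
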